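\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Rev}{\mathsf{Rev}}

\title{On Competing Sellers with Arbitrary Valuations and Private Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An incumbent commits to a menu of lotteries, an entrant responds with a menu of his own, and a buyer visits the two sellers in the order he prefers. Babaioff, Grofman, Lucier, and Saxena solved this game for costless goods and a unit-demand buyer with known values. We solve it for every valuation over the two goods and arbitrary production costs. We find the incumbent's optimal profit, all of her optimal menus, and the exact region in which lotteries beat Bertrand competition.

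We then let the buyer's values be private. With identical goods, the incumbent can secure $3/16$ of her monopoly revenue under every prior; the previous guarantee required regularity or a concave revenue curve. A constant guarantee survives for arbitrarily correlated values, provided her good is weakly superior. Finally, known values are not the worst case: they give her about $0.352$ of the monopoly revenue, while some priors give her less than $0.287$.
\end{abstract}

\tableofcontents

\section{Introduction}

Competing products seldom replace one another completely. A household that subscribes to one streaming service may still pay for a second, though less than it would have paid for the second alone. The sellers have costs to cover, and they rarely know what the household is willing to pay. We study how much a seller gains in such a market by committing to a randomized mechanism before her competitor moves.

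An incumbent, Alice, announces a menu of lotteries for her good. An entrant, Bob, sees it and announces a menu for his good. The buyer visits them in either order, and learns the result of the first lottery before choosing the second. Lotteries soften competition: if Alice's lottery often fails, Bob may prefer charging a high price to the buyers she leaves behind over undercutting her.

Let $a>0$ and $b>0$ be the surplus, that is, value minus cost, from Alice's good alone and from Bob's good alone. Let $c$ be the surplus from both. We call
\[
d=a+b-c
\]
the \emph{overlap}. The goods are substitutes if $d>0$, and independent or complementary otherwise. The usual benchmark for price competition is Alice's marginal contribution $\max\{a,b,c\}-b$, which we call her \emph{Bertrand profit}.

Lucier and Saxena~\cite{LS25} introduced the game for identical goods and a private value. They showed that Alice can earn a quarter of her monopoly revenue if the prior is regular or has a concave revenue curve, and at most a $1/e$ fraction if the value is known. Babaioff, Grofman, Lucier, and Saxena~\cite{BGLS26} then solved the game exactly under three assumptions: unit demand, zero costs, and known values. For identical goods their solution gives Alice about $0.352$ of the monopoly revenue. They left incomplete information open. \emph{What is Alice's optimal mechanism for a general valuation? Does commitment retain its value under every prior? Is a buyer with known values the worst one for her?}

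\subsection{Our Contribution}

We first keep the values public and remove the other two assumptions. The answer is expressed through one family of functions. For $b\ge1$ and $0<x<1/b$, let $H_b(x)$ be the unique $h\in(0,x)$ at which
\begin{equation}\label{eq:Omega}
\Omega(x,h)=\int_0^{h/b}\frac{dy}{1-h-(b-1)y}-\int_{h/b}^{x}\frac{(y-h)\,dy}{(1-y)(1-by)(1-h-(b-1)y)}
\end{equation}
vanishes, and let
\[
C(b)=\sup_{0<x<1/b}\frac{1-H_b(x)}{1-x}.
\]
Informally, $H_b(x)$ is the least utility Alice must leave the buyer if she is to sell with probability $x$ and keep Bob at his monopoly price. Let $\opt$ denote her optimal profit in a Stackelberg equilibrium.

\begin{theorem}[Main Model]\label{thm:main}
Let $a,b>0$ and $c$ be publicly known. If $d\le0$, then $\opt=c-b$, and the posted price $c-b$ is Alice's only optimal menu. If $d>0$, choose the unit of money so that $\min\{b,d\}=1$. Then
\[
\opt=\max\Bigl\{\,a-1,\ \sup_{0<x<1/b}\bigl(ax-H_b(x)\bigr)\Bigr\},
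\]
and Proposition~\ref{prop:all} lists all optimal menus. Moreover:
\begin{enumerate}
\item If $a<C(b)$, Alice strictly exceeds her Bertrand profit $(a-1)_+$, and the supremum is attained at a unique $x^*$. All optimal menus share a continuum of lotteries ending at probability $x^*$. In every optimal equilibrium Bob posts the price $b$ and the buyer first takes the lottery $x^*$. Bob earns $b(1-x^*)$ and the buyer's utility is $H_b(x^*)$.
\item If $a>C(b)$, the posted price $a-1$ is the only optimal menu. In every optimal equilibrium Bob earns $b-1$ and the buyer's utility is $1$.
\item If $a=C(b)$ and $b=1$, the conclusion of item~2 holds. If $a=C(b)$ and $b>1$, equilibria of both kinds are optimal, and no others are.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{BGLS26} is the case of zero costs and $c=\max\{a,b\}$. After normalization it covers two half-lines, $\{b=1\le a\}$ and $\{a=1\le b\}$, of the region $\{a>0,\ b\ge1\}$. Its threshold $3.146\ldots$ is $C(1)$.

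Two features appear only away from these half-lines. First, commitment can be worthless to a seller who is no stronger than her rival. We have $1<C(b)<b/(b-1)$ for $b>1$, so symmetric sellers whose overlap is at most half of each good's surplus are back in Bertrand competition. Second, for $b>1$ the optimum jumps at the threshold from an infinite menu to a posted price. At that point the payoffs of Bob and the buyer depend on which optimal menu Alice chooses.

We next turn to the \emph{Bayesian model}. Here goods are costless, the buyer has unit demand, and his values $(a,b)$ are private. For a nonnegative random variable $V$, let $\Rev(V)=\sup_q q\Pr[V\ge q]$ be its monopoly revenue. As in~\cite{LS25}, we assume that a monopoly price exists, in our case for $b$.

\begin{theorem}[Every Prior]\label{thm:lower}
For every joint prior with $a\ge b$ almost surely,
\[
\opt\ge\tfrac3{16}\Rev(b)\qquad\text{and}\qquad\opt\ge\tfrac1{11}\Rev(a).
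\]
In particular, with identical goods Alice earns at least $3/16$ of her monopoly revenue under every prior.
\end{theorem}

One might hope that the known-value constant $0.352$ is the right guarantee, since it was the best upper bound available. It is not.

\begin{theorem}[Known Values Are Not the Worst Case]\label{thm:upper}
Let $\rho=\max_{0<s<1}s(1-s^2)^{1/s}$, which is less than $0.287$. For every $\varepsilon>0$ there is a prior for identical goods, with two nonzero values, under which $\opt\le(\rho+\varepsilon)\Rev(a)$.
\end{theorem}

The worst-case ratio for identical goods therefore lies between $3/16$ and $0.287$. We do not determine it, nor Alice's exact optimal menu for a general prior. The priors in Theorem~\ref{thm:upper} are irregular, so they do not narrow the gap for regular priors.

\subsection{Overview of our Proofs}

\paragraph{The main model.} We build on four ideas of~\cite{BGLS26}: effective values, the reduction of Bob's responses to single and double lotteries, equalizer menus, and capping Alice's menu at the chosen option. The functions $H_b$ also arise there, in other notation, on the two half-lines above.

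We work with Alice's pricing function rather than her allocation rule. Bob's deviations in which he is visited second then impose a \emph{linear} differential inequality, and those in which he is visited first impose a single initial condition. This gives one short argument for all parameters.

Two further steps are needed. When both sellers can sell to a buyer who already holds the other good, Alice might want Bob to be visited first. We rule this out by bounding her profit in that order by a convex combination of her Bertrand profit and her profit from a single lottery. We also prove that $x^*$ is unique for every relevant $a$, by a monotonicity argument along level lines of her profit.

\paragraph{The Bayesian model.} Suppose Alice offers one lottery at per-unit price $p$, as in~\cite{LS25}. Bob can get ahead of her only with options whose \emph{average} price is at most $p$. By Jensen's inequality, such options earn at most the concave envelope of the revenue curve at $p$. This bound needs no regularity and gives Theorem~\ref{thm:lower}.

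For Theorem~\ref{thm:upper}, we add a large market of low-value buyers to a small market of high-value buyers. When Bob undercuts Alice in the high market, he leaves those buyers some utility. That slack lets him also sell a cheap lottery in the low market, which makes undercutting harder to deter.

\subsection{Additional Related Work}

\paragraph{Commitment to limited supply.} The idea that a first mover can avoid a price war by serving only part of the market goes back to Gelman and Salop~\cite{GS83}. Martimort and Stole~\cite{MS03} show that unchosen menu options can deter a rival under complete information.

\paragraph{Prices under general valuations.} Tauman, Urbano, and Watanabe~\cite{TUW97} and Babaioff, Nisan, and Paes Leme~\cite{BNP14} study posted-price competition for a buyer with a combinatorial valuation. Theorem~\ref{thm:main} identifies, for two goods, when commitment to lotteries improves on this benchmark.

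\paragraph{Ironing.} Concave envelopes of revenue curves originate with Myerson~\cite{Mye81}. Ours is taken over prices rather than quantiles, as in the FedEx problem~\cite{FGKK16}.

\paragraph{Scope and Organization.} Throughout, Alice moves first and the buyer chooses his order. Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, with two calculations deferred to Appendix~\ref{app}. Section~\ref{sec:bayes} proves Theorems~\ref{thm:lower} and~\ref{thm:upper}.

\section{Model and Preliminaries}\label{sec:model}

\paragraph{Values and costs.} The buyer has a monotone valuation $v$ over subsets of the two goods, with $v(\emptyset)=0$. Seller $i$ pays $k_i\ge0$ when that seller's good is delivered. Thus $a=v(A)-k_A$, $b=v(B)-k_B$, and $c=v(AB)-k_A-k_B$. All agents are risk neutral. We state every price \emph{net of expected cost}. A seller's profit is then the expected price, and the buyer's utility is the expected surplus minus the prices.

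\paragraph{Mechanisms.} As in~\cite{LS25,BGLS26}, we represent a mechanism by its menu. A \emph{menu} for seller $i$ is a convex function $\mathcal M:[0,1]\to\mathbb R\cup\{\infty\}$ with $\mathcal M(0)=0$ that is finite exactly on a closed interval and continuous there. Option $x$ costs $\mathcal M(x)$ and delivers the good with probability $x$. Payments are nonnegative, so $\mathcal M(x)\ge-k_ix$. Monotonicity of $v$ gives $c-b\ge-k_A$, so the menus we construct all meet this condition. A finite list of lotteries stands for its lower convex hull together with $(0,0)$. The \emph{posted price} $p$ is the menu $\mathcal M(x)=px$.

Let $U_{\mathcal M}(w)=\max_x\{wx-\mathcal M(x)\}$, and call the maximizers \emph{optimal at $w$}. The function $U_{\mathcal M}$ is nonnegative, nondecreasing, convex, and $1$-Lipschitz. Its subgradients at $w$ are the options optimal at $w$, so these options are monotone in $w$.

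\paragraph{Equilibrium.} A \emph{plan} for the buyer consists of an order, an option from the first seller, and an option from the second seller after each of a win and a loss. We take optimal plans to be optimal on both branches. An \emph{equilibrium outcome} consists of menus $\A,\B$ and an optimal plan, such that no other menu for Bob, with any plan optimal against it and $\A$, gives him more profit. We let $\opt$ be the supremum of Alice's profit over equilibrium outcomes. This is the solution concept of~\cite{BGLS26}, whose Appendix~A relates it to subgame perfection. Ties are resolved in Bob's favor because he can enforce this with an arbitrarily small proportional discount. In the Bayesian model each type chooses a plan, and profits are averaged over the prior.

\section{The Main Model}\label{sec:main}

\subsection{Understanding Buyer Behavior}

The first lemma is the effective-value calculation of~\cite{BGLS26}, for a general overlap.

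\begin{lemma}\label{lem:buyer}
Suppose the buyer visits Alice first. His option from Bob is optimal at $b-d$ after a win and at $b$ after a loss. His option from Alice is optimal at $w=a-U_\B(b)+U_\B(b-d)$, and his utility is $U_\B(b)+U_\A(w)$. The symmetric statement holds for the other order. If a seller posts a price, every plan has the same payoffs as a mixture of plans that visit that seller last.
\end{lemma}

\begin{proof}
Taking $x$ from Alice and continuing optimally gives $ax-\A(x)+xU_\B(b-d)+(1-x)U_\B(b)$. For the last claim, an option at a posted price is a mixture of buying surely and not buying. Neither action reveals anything, so both can be postponed.
\end{proof}

Until the proof of Theorem~\ref{thm:main}, assume $d>0$ and $\min\{b,d\}=1$. Put $\alpha=a-1$ and $\beta=b-1\ge0$. Note that $d\ge1$, and that $\beta>0$ implies $d=1$. Given $\A$, define
\[
u_0=U_\A(a-d),\qquad u(t)=U_\A(\alpha+t)-u_0\quad(t\ge1-d),\qquad h=u(1).
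\]
Let $X(t)$ be the set of Alice's options that are optimal at $\alpha+t$. We have $u\ge0$. The function $t-u(t)$ is concave and nondecreasing, and it vanishes at $0$ if $\beta>0$. A buyer who visits Bob first has effective value $b-h$.

\subsection{The Structure of Bob's Response}

Assume $0<h<1$; Lemma~\ref{lem:edge} treats the other menus. Put $\kappa=\beta/(1-h)$ and
\[
F(t,x)=t(1-x)-\kappa x\bigl(t-u(t)\bigr),\qquad G(t)=t-\frac{b\,u(t)}{h}.
\]
These measure Bob's profit in excess of $\beta$ when he is visited second and first, respectively.

\begin{lemma}\label{lem:dev}
In an equilibrium outcome, write Bob's profit as $\beta+E$. Then $F(t,x)\le E$ and $G(t)\le E$ for all $t\in[0,1]$ and $x\in X(t)$. In particular, $E\ge F(0,x)=0$.
\end{lemma}

\begin{proof}
For the first claim, let Bob offer the lotteries $(1,\beta+t)$ and $(y,\beta y)$. Here $y=0$ if $\beta=0$, and otherwise $1-y=(t-u(t))/(1-h)$, which lies in $[t,1]$ by concavity. Then $U_\B(b-d)=0$ and $U_\B(b)=1-t$. Visiting Alice first gives utility $u_0+1-t+u(t)$. Visiting Bob first gives
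\[
u_0+\max\{h,\ h+y(1-h),\ 1-t\},
\]
which is no larger, since $h\le1-t+u(t)$. So it is optimal to take $x$ from Alice, followed by $y$ after a win and $1$ after a loss. Bob earns $(1-x)(\beta+t)+x\beta y=\beta+F(t,x)$.

For the second claim we may assume $G(t)>0$, so that $\eta=u(t)/h<t$. Let Bob offer the single lottery $(1-\eta,\ \beta+t-b\eta)$, whose price is at least $\beta(1-\eta)$. Again $U_\B(b-d)=0$ and $U_\B(b)=1-t$, so visiting Alice first gives $u_0+1-t+u(t)$. Taking Bob's lottery first gives $u_0+1-t+\eta h$, the same amount, and skipping it gives only $u_0+h$. So Bob can earn its price, $\beta+G(t)$.
\end{proof}

No other menu does better than these.

\begin{lemma}\label{lem:path}
Fix any menu $\B$ and any optimal plan.
\begin{enumerate}
\item Suppose the buyer first takes $x$ from Alice, and let $t=1-U_\B(b)+U_\B(b-d)\in[1-d,1]$. Then $x\in X(t)$, and Bob earns at most $\beta+F(t,x)$.
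\item Suppose the buyer first takes $1-\eta$ from Bob at a price $s\ge\beta$, and let $t=s-\beta+b\eta$. Then $b\eta\le t\le1$ and $\eta h\ge u(t)$. Hence $s\le\beta+G(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, the price paid to Bob after a loss is at most $b-U_\B(b)\le\beta+t$. If $y$ is taken after a win, its price is at most $(b-d)y\le\beta y$. So Bob earns at most $\beta+t(1-x)-\beta x(1-y)$, which settles the case $\beta=0$. If $\beta>0$, the buyer could instead take $y$ first, for utility $U_\B(\beta)+y+u_0+(1-y)h$. This is at most his actual utility $U_\B(\beta)+1-t+u_0+u(t)$. Thus $(1-y)(1-h)\ge t-u(t)$, as required.

For the second item, the chosen option has utility $1-t$ at value $b$, so $t\le1$. The plan has utility $1-t+u_0+\eta h$. Visiting Alice first and taking the same option only after a loss gives $1-t+u_0+u(t)$. Hence $\eta h\ge u(t)$.
\end{proof}

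\subsection{Alice's Optimal Mechanism}

We restate these constraints in terms of prices. Let $x_0=\max X(1-d)$ and
\[
P(y)=\begin{cases}(1-d)y,&y\le x_0,\\ \A(y)-\alpha y+u_0,&y\ge x_0.\end{cases}
\]
Then $P$ is convex, $P(y)\ge(1-d)y$, and $u(t)=\max_y\{ty-P(y)\}$ for $t\ge1-d$. For $t>1-d$ the maximizers are exactly $X(t)$. If $u_0=0$, then $\A(y)=\alpha y+P(y)$ for all $y$. For every $y\in X(t)$ we have $P(y)=ty-u(t)$, and hence
\begin{equation}\label{eq:FP}
\A(y)=\alpha y+P(y)-u_0,\qquad F(t,y)=t(1-y)(1-\kappa y)-\kappa yP(y).
\end{equation}
Since $t$ is a slope of $P$ at $y$, the constraint $F\le E$ is a linear differential inequality for $P$.

For any numbers $0<h<x<1/b$, put $z=h/b$, $\kappa=\beta/(1-h)$, and $E=1-bx$. Then $\kappa x<1$ and
\begin{equation}\label{eq:id}
(1-x)(1-\kappa x)-\kappa x(x-h)=1-bx.
\end{equation}
Let $Q=Q_{x,h}$ be the solution on $[z,x]$ of
\begin{equation}\label{eq:ode}
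(1-y)(1-\kappa y)\,Q'(y)=E+\kappa y\,Q(y),\qquad Q(z)=Ez.
\end{equation}
The equation shows that $Q'$ exceeds $E$ and is strictly increasing. We write $H=H_b$. The next lemma is proved in Appendix~\ref{app}, which also gives $Q$ explicitly.

\begin{lemma}\label{lem:H}
The function $H$ is well defined and differentiable, and $Q_{x,h}(x)-(x-h)$ has the same sign as $h-H(x)$. Moreover, $H(x)<bx^2$, and $H(x)\to1/b$ as $x\to1/b$.
\end{lemma}

Let $W=\sup_x(ax-H(x))$. Lemma~\ref{lem:H} gives
\begin{equation}\label{eq:W}
W>x(a-bx)\quad\text{for all }x\in(0,1/b),\qquad\text{and so}\qquad W>0.
\end{equation}

\begin{definition}[Equalizers]
Let $0<x<1/b$ and $h=H(x)$, with $z,\kappa,E$ as above. A menu $\A(y)=\alpha y+P(y)$ is an \emph{$x$-equalizer} if $P=Q_{x,h}$ on $[z,x]$, and for almost every $y\in[0,z]$,
\[
P(y)\ge(1-d)y\qquad\text{and}\qquad(1-y)(1-\kappa y)P'(y)\le E+\kappa yP(y).
\]
\end{definition}

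Beyond $x$, only convexity is required. An equalizer always exists: take $P(y)=Ey$ on $[0,z]$ and offer nothing beyond $x$.

\begin{lemma}\label{lem:eq}
Against an $x$-equalizer, there is an equilibrium outcome in which Bob posts the price $b$ and Alice earns $ax-H(x)$.
\end{lemma}

\begin{proof}
We have $u_0=0$ and $P(x)=x-h$. By \eqref{eq:id} and \eqref{eq:ode}, the left derivative of $P$ at $x$ is $1$. So $x=\min X(1)$ and $u(1)=h$, in agreement with our earlier use of $h$.

For every $t\in[0,1]$, $u(t)\ge tz-P(z)=(t-E)h/b$, which gives $G(t)\le E$. Now let $y\in X(t)$. If $y<x$, then $t$ is at most the right derivative of $P$ at $y$. The differential inequality extends to right derivatives by right-continuity, so $F(t,y)\le E$ by \eqref{eq:FP}. If $y\ge x$, then $t=1$ and $F(1,y)=1-by\le E$. Negative $t$ occur only when $\kappa=0$, and then $F\le0$.

By Lemma~\ref{lem:path}, Bob cannot earn more than $\beta+E=b(1-x)$. He earns this by posting $b$, with the buyer first taking $x$ at the price $\alpha x+x-h$.
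\end{proof}

We next bound Alice's profit in each order.

\subsubsection{When the Buyer Visits Alice First}

\begin{lemma}\label{lem:AB}
Let $0<h<1$, and consider an equilibrium outcome in which the buyer first takes $x$ from Alice. Either she earns less than $\max\{\alpha,W\}$, or $0<x<1/b$ and she earns at most $ax-H(x)$. If this last bound is tight, then $\A$ is an $x$-equalizer, Bob posts the price $b$, and the buyer's utility is $H(x)$.
\end{lemma}

\begin{proof}
Let $t$ be as in Lemma~\ref{lem:path}, and let $p=P(x)=tx-u(t)$. Alice earns $\alpha x+p-u_0$, and $x-p\le h<1$. If $p\le0$, then $x<1$, and she earns at most $\alpha x<\max\{\alpha,W\}$.

So assume $p>0$. Then $t,x>0$, and Lemmas~\ref{lem:dev} and~\ref{lem:path} give
\[
0\le E=F(t,x)=t(1-x)(1-\kappa x)-\kappa xp.
\]
If $x=1$, this forces $\kappa=E=0$. Lemma~\ref{lem:dev} then gives $X(s)=\{1\}$ for all $s\in(0,1]$, contradicting $h<1$. Hence $x<1$, and the display also gives $\kappa x<1$.

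We pass to the parameters of the menu capped at $x$:
\[
\tilde h=x-p=(1-t)x+u(t)\in(0,h],\qquad\tilde z=\tilde h/b,\qquad\tilde\kappa=\frac{\beta}{1-\tilde h}\le\kappa,\qquad\tilde E=1-bx.
\]
Define $\tilde F$ like $F$, with $\tilde\kappa$ in place of $\kappa$. Using $t\le1$ and the algebraic identity \eqref{eq:id},
\[
0\le E\le\tilde F(t,x)=t(1-x)(1-\tilde\kappa x)-\tilde\kappa xp\le\tilde E.
\]
We claim that
\begin{equation}\label{eq:cap}
(1-y)(1-\tilde\kappa y)P'(y)\le\tilde E+\tilde\kappa yP(y)\ \text{ for a.e.\ }y\in(0,x),\qquad P(\tilde z)\le\tilde E\tilde z.
\end{equation}
Let $s=P'(y)\le t$. If $s\le0$, the first inequality is trivial, because $\tilde\kappa P\ge0$. If $s>0$, then $y\in X(s)$ and
\[
\tilde F(s,y)=F(s,y)+(\kappa-\tilde\kappa)y\bigl(s-u(s)\bigr)\le E+(\kappa-\tilde\kappa)x\bigl(t-u(t)\bigr)=\tilde F(t,x)\le\tilde E,
\]
which is that inequality. For the second, note that $0<\tilde z<x$, and take a subgradient $s\in[1-d,t]$ of $P$ at $\tilde z$. We have $u(s)\ge(s-\tilde E)\tilde z$. This is trivial if $s\le\tilde E$, and otherwise it follows from $G(s)\le E$. So $P(\tilde z)=s\tilde z-u(s)\le\tilde E\tilde z$.

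Let $\mu(y)=\exp\bigl(-\int_0^y\frac{\tilde\kappa s\,ds}{(1-s)(1-\tilde\kappa s)}\bigr)$. If $\tilde E=0$, then \eqref{eq:cap} makes $\mu P$ nonincreasing and nonpositive on $[\tilde z,x]$, contradicting $p>0$. So $x<1/b$. With $Q=Q_{x,\tilde h}$, the function $\mu\cdot(P-Q)$ is nonincreasing and nonpositive on $[\tilde z,x]$. Thus $Q(x)\ge x-\tilde h$, and Lemma~\ref{lem:H} gives $\tilde h\ge H(x)$. Alice earns $ax-\tilde h-u_0\le ax-H(x)$.

Suppose equality holds. Then $u_0=0$, $\tilde h=H(x)$, and $P(x)=Q(x)$, so $P=Q$ throughout $[\tilde z,x]$. Together with \eqref{eq:cap}, this makes $\A$ an $x$-equalizer. Also $t\ge Q'(x)=1$, so $t=1$, $h=\tilde h$, and $E=1-bx$.

Finally, $t=1$ means $U_\B(b)=U_\B(b-d)$. Only the null option can then be optimal at $b-d$, so both utilities are zero. Bob's profit $b(1-x)$ therefore comes entirely from losers, which forces $\B(1)=b$. With $U_\B(b)=0$ and convexity, $\B$ is the posted price $b$. The buyer's utility is $U_\A(a)=H(x)$.
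\end{proof}

\subsubsection{When the Buyer Visits Bob First}

\begin{lemma}\label{lem:BA}
Let $0<h<1$. In an equilibrium outcome in which the buyer visits Bob first, Alice earns less than $\max\{\alpha,W\}$.
\end{lemma}

\begin{proof}
Let $\eta$ and $t$ be as in Lemma~\ref{lem:path}, and let $z=h/b$. By Lemmas~\ref{lem:dev} and~\ref{lem:path}, $E=t-b\eta=G(t)$. So $\eta h=u(t)$, and $t$ maximizes $G$ on $[0,1]$. After losing Bob's lottery, the buyer pays Alice at most $a-h$. After winning it, he takes some $x_W\in X(1-d)$ and pays at most $\alpha_+x_W$.

If $t=0$, then $\eta=0$. Since $dx_W\le h<1$, Alice earns at most $\alpha_+x_W<\max\{\alpha,W\}$.

If $t>0$, the left derivative of $G$ at $t$ is nonnegative. So $x=\min X(t)$ satisfies $x_W\le x\le z$. Using $F(t,x)\le E$ and then $t\le1-h+u(t)$,
\[
b\eta=t-E\le x\bigl(t+\kappa(t-u(t))\bigr)\le z(t+\beta)\le zb\,(1-z+\eta z).
\]
Hence $\eta\le z/(1+z)$. Since $(a-h)_+\ge\alpha_+z$, Alice earns at most
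\[
\eta(a-h)_++(1-\eta)\alpha_+z\ \le\ \frac1{1+z}\cdot z(a-bz)_++\frac z{1+z}\cdot\alpha_+.
\]
By \eqref{eq:W}, this is less than $\max\{\alpha,W\}$.
\end{proof}

\subsubsection{The Remaining Menus}

\begin{lemma}\label{lem:edge}
In an equilibrium outcome, Alice earns zero if $h=0$, and at most $\alpha_+$ if $h\ge1$. If $h\ge1$ and she earns $\alpha>0$, then she posts the price $\alpha$, Bob earns $\beta$, and the buyer's utility is $1$. Such an outcome exists whenever $\alpha>0$.
\end{lemma}

\begin{proof}
If $h=0$, Bob earns $b$ by posting $b$ and being visited first. A buyer holding Alice's good pays him at most $\beta$. So he earns $b$ only if the buyer skips Alice first, or first obtains Bob's good surely. In the latter case the buyer also skips Alice, because $h=0$ makes the null option the only one optimal at $a-d$.

Let $h\ge1$. The total surplus is at most $\max\{a,b,c\}=b+\alpha_+$. The buyer's utility is at least $U_\A(a)\ge1$, and Bob secures $\beta$ by posting $\beta$. So Alice earns at most $\alpha_+$. If she earns $\alpha>0$, all these bounds are tight, so $U_\A(a)=1$ and $u_0=0$.

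We claim that then $U_\A(\alpha)=0$. If $d=1$, this is the statement $u_0=0$. If $d>1$, Bob earns zero, while posting $t\in(0,1]$ would earn him $t(1-x)$ for any $x\in X(t)$. So $X(t)=\{1\}$, and $U_\A(\alpha)=U_\A(a)-1=0$. The claim gives $\A(y)\ge\alpha y$, and $U_\A(a)=1$ then gives $\A(1)=\alpha$. By convexity, Alice posts $\alpha$.

Conversely, suppose she posts $\alpha>0$. The surplus of any bundle, less the payment to her, is at most $b$, and the buyer keeps at least $1$. So Bob earns at most $\beta$. If he posts $\beta$, it is optimal to buy Alice's good, together with Bob's when $d=1$. This is the required outcome.
\end{proof}

\subsection{Characterization of Optimal Mechanisms}

The last ingredient is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:unique}
If $W>\alpha$, or if $W=\alpha$ and $b>1$, then $ax-H(x)$ has at most one maximizer.
\end{lemma}

\begin{proposition}\label{prop:all}
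Let $d>0$. Alice's optimal menus are exactly the following:
\begin{enumerate}
\item all $x^*$-equalizers, if $a<C(b)$ or if $a=C(b)$ and $b>1$, where $x^*$ is the unique maximizer of $ax-H(x)$;
\item the posted price $a-1$, if $a\ge C(b)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:all} and Theorem~\ref{thm:main}]
Let $d>0$. Lemmas~\ref{lem:eq}--\ref{lem:edge} show that $\opt=\max\{\alpha,W\}$. They also show that an outcome attains this value only if Alice posts $\alpha$ or uses an $x$-equalizer with $ax-H(x)=\opt$, and they give the payoffs in both cases.

It remains to compare the two. Let $r(x)=(1-H(x))/(1-x)>1$. The sign of $ax-H(x)-\alpha$ is that of $r(x)-a$, so $W>\alpha$ exactly when $a<C(b)$. In that case $W>\alpha_+$. Since $ax-H(x)$ tends to $0$ and $\alpha/b$ at the ends of its domain, $W$ is attained. If $a>C(b)$, every equalizer earns less than $\alpha$.

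If $a=C(b)$, an equalizer earns $\alpha$ exactly when $r$ attains its supremum. For $b>1$ it does, because $r\to1$ at both ends; this also gives $C(b)<b/(b-1)$. For $b=1$, the equation $\Omega=0$ reads $r-1-\ln r=H(x)$, and $H$ ranges over $(0,1)$. So $C(1)$ is the root above $1$ of $C-\ln C=2$, and it is not attained. Lemma~\ref{lem:unique} gives the uniqueness of $x^*$.

Now let $d\le0$. Bob's good is worth at least $b$ on every branch, so he secures $b$ by posting it. The surplus is at most $c$, so Alice earns at most $c-b$. If she posts $c-b\ge a$, the surplus of any bundle less the payment to her is at most $b$. Posting $b$ is then a best response, and buying both goods is optimal. So $\opt=c-b$.

In any optimal outcome the buyer obtains both goods surely, pays $\A(1)=c-b$ and $\B(1)=b$, and has zero utility. He could instead buy Bob's good and then any $y$ from Alice, so $\A(y)\ge(c-b)y$. By convexity, Alice posts $c-b$.
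\end{proof}

\section{The Bayesian Model}\label{sec:bayes}

In this section costs are zero, so menus are nonnegative and nondecreasing. Every type has unit demand and $a\ge b$, so Lemma~\ref{lem:buyer} applies to it with $d=b$.

\subsection{A Guarantee for Every Prior}

If $\Rev(b)=0$, the first claim of Theorem~\ref{thm:lower} is trivial, so normalize $\Rev(b)=1$. Let $\Gamma(q)=q\Pr[b\ge q]$, and let $q^*$ be a monopoly price. Let $\widehat\Gamma$ be the least concave majorant of $\Gamma$ on $[0,q^*]$, extended by the constant $1$. It is concave, nondecreasing, continuous, and at least $\Gamma$, and $\widehat\Gamma(0)=0$.

\begin{lemma}\label{lem:env}
Let $p>0$ and $x=1-\widehat\Gamma(p)>0$, and let Alice offer the single lottery $(x,xp)$. There is an equilibrium outcome in which Bob posts $q^*$ and Alice earns at least $\Gamma(p)(1-\widehat\Gamma(p))$.
\end{lemma}

\begin{proof}
Fix any menu $\B$, and let $y_0$ be the largest $y$ with $\B(y)\le py$. Fix a type and an optimal plan. A buyer holding Alice's good pays Bob nothing. Let $y'$ be the option he takes from Bob when he does not hold it, and let $s=\B(y')$.

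We claim that if $y'>y_0$, he first takes Alice's full lottery. In this case $s>py'$, so $a\ge b>p$. Suppose he visits Bob first. Taking Alice's lottery first, and $y'$ after a loss, would change his utility by
\begin{align*}
&x(a-p)+(1-x)(by'-s)-\bigl[by'-s+y'x(a-b-p)_++(1-y')x(a-p)\bigr]\\
&\qquad=x\bigl[s-y'(p-a+b)_+\bigr]>0.
\end{align*}
So he visits Alice first. Then $U_\B(b)=by'-s<b-p$, and his effective value for her good exceeds $a-b+p\ge p$. This proves the claim.

Let $y$ be Bob's largest option that is optimal at $b$, so that $y'\le y$. Let $\omega=1$ on $[0,y_0]$ and $\omega=1-x$ beyond $y_0$. By the claim, this type pays Bob at most $\int_0^y\omega(\xi)\B'(\xi)\,d\xi$ in expectation. Moreover, $\xi<y$ implies $\B'(\xi)\le b$. Averaging over types and applying Jensen's inequality, Bob earns at most
\[
\int_0^{y_0}\Gamma(\B'(\xi))\,d\xi+(1-y_0)(1-x)\le y_0\widehat\Gamma(p)+(1-y_0)(1-x)=1-x.
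\]

Now let Bob post $q^*>p$. It is optimal to visit him last, and the effective value for Alice's good is $a-(b-q^*)_+\ge\min\{a,q^*\}$. So every type with $a\ge p$ may take her lottery first, and every type with $b\ge q^*$ buys from Bob after a loss. Bob earns $1-x$, so this is a best response. Alice earns $xp\Pr[a\ge p]\ge x\Gamma(p)$.
\end{proof}

If $\Gamma$ is concave on $[0,q^*]$, choosing $\Gamma(p)=1/2$ recovers the guarantee of $1/4$ from~\cite{LS25}. This includes regular priors. Indeed, below $q^*$ their virtual value $\varphi$ is nonpositive and nondecreasing, so $\Gamma'(q)=\Pr[b\ge q]\cdot|\varphi(q)|/(q+|\varphi(q)|)$ is nonincreasing on the support.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $p$ with $\widehat\Gamma(p)=5/8$. Since $\Gamma$ is upper semicontinuous, there are $p_1\le p\le p_2$ such that $\widehat\Gamma$ is affine on $[p_1,p_2]$ and $\widehat\Gamma(p_i)=\Gamma(p_i)=:t_i$. If $t_1\ge1/4$, Lemma~\ref{lem:env} at $p_1$ gives $t_1(1-t_1)\ge3/16$. Otherwise $p\ge\theta p_2$ for $\theta=(5/8-t_1)/(t_2-t_1)$, and so
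\[
\Gamma(p)\ge p\Pr[b\ge p_2]\ge\theta t_2\ge\frac{5/8-t_1}{1-t_1}\ge\frac12.
\]
Lemma~\ref{lem:env} at $p$ then gives $\frac12\cdot\frac38=\frac3{16}$.

For the second claim, let Alice post a price $p$. By Lemma~\ref{lem:buyer}, we may assume that she is visited last. Bob is then a monopolist facing the bounded effective value $\min\{b,(p-a+b)_+\}$, so he has a best response, namely a posted price~\cite{Mye81}. Every type with $a-b>p$ buys from Alice. Hence $\opt\ge\Rev(a-b)$. For every $q$,
\[
q\Pr[a\ge q]\le q\Pr\bigl[b\ge\tfrac7{10}q\bigr]+q\Pr\bigl[a-b\ge\tfrac3{10}q\bigr]\le\Bigl(\frac{10}7\cdot\frac{16}3+\frac{10}3\Bigr)\opt\le11\,\opt.\qedhere
\]
\end{proof}

\subsection{A Prior That Is Worse Than Known Values}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $m\in(\rho,1)$ and let $M$ be large. The common value of the goods is $1$ with probability $m$, is $M$ with probability $1/M$, and is $0$ otherwise. The monopoly revenue is $1$. We show that Alice earns at most $m+3/\sqrt M$ in every equilibrium outcome, which proves the theorem.

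Define the \emph{cost} of a plan as the buyer's value minus his utility. It equals his expected payment plus his value times the probability of obtaining no good. Let $\phi(w)=w-U_\A(w)$. This function is concave and nondecreasing, with $\phi(0)=0$. It is the least cost of visiting Alice when a loss costs $w$. Let $g$ be its right derivative at $1$, so that $1-g$ is Alice's largest option optimal at $1$. Put
\[
f(q)=\phi(Mq)/M,\qquad\Phi=f(1),\qquad\ell=mg.
\]
By concavity, $f(q)\le gq+1/M$ for $q\ge1/M$. Let $R\ge0$ be Bob's revenue.

\emph{Total payments.} Let $1-\eta$ be the option that the low type takes from Bob when he holds no good. Its price is at most $1$. This type obtains no good with probability at least $\eta g$, so he pays at most $1-\eta g$. The high type could take the same option and then visit Alice, so he pays at most $1+\eta\phi(M)$. Alice therefore earns at most
\begin{equation}\label{eq:total}
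m+\frac1M+\eta(\Phi-\ell)-R\le m+\frac1M+(\Phi-\ell)_+-R.
\end{equation}
If $g<1/\sqrt M$, then $\Phi\le2/\sqrt M$ and we are done. So assume $g\ge1/\sqrt M$. It suffices to prove $R\ge\Phi-\ell$.

\emph{Bob's deviations.} Posting the price $1$ shows that $R\ge\ell$. Next, take $w\in(1,M)$ at which $\phi$ is differentiable, and now let $\eta=\phi(w)/\phi(M)$. Let Bob offer the lotteries $(1-\eta,1-\eta)$ and $(1,w)$.

Since $U_\B(1)=0$, it is optimal for the low type to take $1-g$ from Alice and then Bob's first lottery. He pays Bob $g(1-\eta)$. The high type has cost $\phi(w)$ if he visits Alice and then takes the sure option. His alternatives are no cheaper:
\begin{itemize}
\item taking the sure option first costs $w\ge\phi(w)$, and skipping Bob costs $\phi(M)\ge\phi(w)$;
\item taking the other lottery first costs at least $\eta\phi(M)=\phi(w)$;
\item taking the other lottery second costs at least $\phi(\eta M)\ge\eta\phi(M)=\phi(w)$.
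\end{itemize}
Mixtures of options do not help. So it is optimal for him to pay Bob $w\phi'(w)$ in expectation. Writing $w=Mq$, we obtain
\begin{equation}\label{eq:side}
qf'(q)+\ell\bigl(1-f(q)/\Phi\bigr)\le R\qquad\text{for a.e.\ }q\in[1/M,1].
\end{equation}

\emph{Solving the inequality.} Suppose that $R<S:=\Phi-\ell$. For large $M$ we have $\ell<S\le(1-m)g+1/M<g$. So $s=\ell/S$ lies in $(m,1)$. Let $\gamma=\ell/\Phi=s/(1+s)$. By \eqref{eq:side}, $qf'-\gamma f\le S(1-s)$. Hence $q^{-\gamma}\bigl(\gamma f(q)+S(1-s)\bigr)$ is nonincreasing, and its value at $1$ is $S$. Thus
\[
\gamma\Bigl(gq+\frac1M\Bigr)\ge\gamma f(q)\ge S\,(q^\gamma-1+s)\qquad\text{for }q\in[1/M,1].
\]
Take $q=(m/s)^{1+s}\in(m^2,1)$. Then $q^\gamma=(m/s)^s$ and $gq=Sq^\gamma$. Rearranging, and using $S>m/\sqrt M$, gives
\[
(m/s)^s\le1-s^2+\frac1{m\sqrt M}.
\]
But $m>\rho$ means that $(m/s)^s-(1-s^2)$ is positive on the compact interval $[m,1]$. This is a contradiction for large $M$. So $R\ge\Phi-\ell$, and \eqref{eq:total} gives the bound.

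\emph{The constant.} The logarithm of $s(1-s^2)^{1/s}$ is $\ln s-\sum_{j\ge1}s^{2j-1}/j$, which is concave. At $s=0.57$ its value is below $-1.2513$ and its derivative lies in $(0,0.002)$. Hence $\ln\rho<-1.25<\ln0.287$.
\end{proof}

\appendix
\section{Missing Proofs from Section~\ref{sec:main}}\label{app}

For $0\le h\le x<1/b$, write $z=h/b$, $E=1-bx$, $p=x-h$, and $L(y)=1-h-\beta y$. On $[0,x]$ we have $L(y)\ge L(x)=E+p>0$.

\begin{proof}[Proof of Lemma~\ref{lem:H}]
Differentiating \eqref{eq:Omega} gives
\begin{equation}\label{eq:grad}
\Omega_x=-\frac{p}{(1-x)E\,L(x)},\qquad\Omega_h=\frac1{b(1-z)L(z)}+\int_z^x\frac{dy}{(1-y)L(y)^2}>0.
\end{equation}
The integral in $\Omega_h$ comes from $\partial_h\frac{y-h}{L(y)}=-\frac{1-by}{L(y)^2}$. The remaining terms are
\[
\frac1{bL(z)}+\frac z{(1-h)L(z)}-\frac{\beta z}{b(1-z)(1-h)L(z)}=\frac1{b(1-z)L(z)}.
\]
Also $\Omega(x,0)<0<\Omega(x,x)$, by the signs of the integrands. So $H$ is well defined and differentiable, and $\Omega(x,h)$ has the sign of $h-H(x)$. For fixed $h<1/b$, the second integral in \eqref{eq:Omega} diverges as $x\to1/b$. Hence $H(x)\to1/b$.

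We now show that $Q(x)-p$ has the sign of $\Omega$. If $\beta=0$, then $Q(y)=E\bigl(h+\ln\frac{1-h}{1-y}\bigr)$. With $r=(1-h)/(1-x)$,
\[
Q(x)-p=E\,(h+1-r+\ln r)=E(1-h)\,\Omega(x,h).
\]
If $\beta>0$, let $Z(y)=\kappa Q(y)+E(1+\kappa-\kappa y)$. Equation \eqref{eq:ode} becomes $(1-y)(1-\kappa y)Z'=\kappa yZ$, with $Z(z)=E(1+\kappa)=bE(1-z)/(1-h)$. Therefore
\[
Z(y)=\frac{bE(1-y)}{1-h}\,e^{I(y)},\qquad I(y)=\int_z^y\frac{ds}{(1-s)(1-\kappa s)}.
\]
Expanding shows that $\kappa p+E(1+\kappa-\kappa x)=b(1-x)L(x)/(1-h)$. So
\[
\kappa\,(Q(x)-p)=\frac{b(1-x)}{1-h}\bigl(Ee^{I(x)}-L(x)\bigr).
\]
It remains to note that $I(x)-\ln\frac{L(x)}{1-bx}=\beta\,\Omega(x,h)$. For fixed $h$, both sides equal $-\ln(1-\kappa z)$ at $x=z$, and both have derivative $-\beta(x-h)/\bigl((1-x)(1-bx)L(x)\bigr)$ in $x$.

Finally, take $h=bx^2$. Then $p=Ex$, while $Q'>E$ gives $Q(x)>Ex$. So $H(x)<bx^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
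Suppose $x_1<x_2$ are both maximizers. The points $(x_i,H(x_i))$ lie on the line $h=ax-W$, and the segment between them lies in the triangle $0<h<x<1/b$. At both ends $H'=a$, so $T=-\Omega_h/\Omega_x$ equals $1/a$ there. We show that $T$ is smaller at the second end than at the first.

Put $\lambda=(1-x)/p$, $\Sigma=(x-z)/p$, and $\nu=E/p=1+\lambda-b\Sigma$. Substituting $y=x-p\sigma$ in \eqref{eq:grad} gives
\[
T=\frac Kb+\int_0^\Sigma\frac{\lambda}{\lambda+\sigma}\cdot\frac{\nu(1+\nu)}{(1+\nu+\beta\sigma)^2}\,d\sigma,\qquad K=\frac{\lambda}{\lambda+\Sigma}\cdot\frac{\nu(1+\nu)}{1+\nu+\beta\Sigma}.
\]
View $T$ as a function of $\lambda,\Sigma>0$ on the region $\nu>0$. For fixed $\Sigma$, raising $\lambda$ raises $\nu$, and both $K$ and the integrand increase. So $T$ is strictly increasing in $\lambda$.

For fixed $\lambda$, raising $\Sigma$ lowers $\nu$, and hence lowers the integrand. Let $N=1+\nu+\beta\Sigma=2+\lambda-\Sigma$. The term $K/b$ and the moving upper limit together contribute
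\[
\frac Kb\Bigl[-\frac1{\lambda+\Sigma}-\frac b\nu-\frac b{1+\nu}+\frac1N+\frac bN\Bigr]
\]
to $\partial T/\partial\Sigma$. This is negative, because $\nu<1+\nu\le N$ and $b\ge1$. So $T$ is strictly decreasing in $\Sigma$.

Along the segment, $p=W-\alpha x$. Hence
\[
\frac1\lambda=\alpha+\frac{W-\alpha}{1-x},\qquad b\Sigma=1+\frac{\beta x}{W-\alpha x}.
\]
As $x$ grows, $\lambda$ is nonincreasing, and strictly decreasing if $W>\alpha$. Since $W>0$, $\Sigma$ is nondecreasing, and strictly increasing if $\beta>0$. Moving first $\Sigma$ and then $\lambda$ from their values at $x_1$ to their values at $x_2$ keeps $\nu$ positive and strictly decreases $T$. This is a contradiction.
\end{proof}

\end{document}
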